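\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Shift Operators and Wild Automorphisms]
{Shift Operators and Wild Automorphisms of Free Metabelian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Umirbaev recently proved that, over any field and in every rank $n\geq 3$,
the automorphism $\tau=(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n)$ of the free
metabelian Lie algebra is wild, and that so are the automorphisms $\tau$ and
$\sigma=(x_1+[x_2,x_3]x_1,x_2,\ldots,x_n)$ of the free metabelian associative
algebra. His argument relies on theorems of Cohn, Suslin, and Tulenbaev.
We give a short proof that uses only linear algebra: we substitute two shift
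operators into a Jacobian matrix and compute one determinant modulo $t^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be any field and let $n\geq 3$. Denote by $L$ the free metabelian Lie
algebra over $K$ on $x_1,\ldots,x_n$. Denote by $M$ the free metabelian
associative algebra on the same letters, that is, the free algebra of the
variety given by the identity $[x,y][z,w]=0$. An endomorphism is recorded as
the tuple of the images of the generators. An automorphism is
\emph{elementary} if it sends one generator $x_i$ to $\alpha x_i+f$, where
$0\neq\alpha\in K$ and $f$ does not involve $x_i$, and fixes the other
generators. Products of elementary automorphisms are \emph{tame}, and all
other automorphisms are \emph{wild}.

This paper concerns the Chein automorphisms
\[
\tau=(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n)
\]
of $L$ and of $M$, and
\[
\sigma=(x_1+[x_2,x_3]x_1,x_2,\ldots,x_n)
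\]
of $M$. In each case the inverse is obtained by changing the sign of the
cubic term.

In 2009, Nauryzbaev showed that $\tau\in\mathrm{Aut}(L)$ is wild for $n=3$
(see the account in \cite[Section 1]{AutoII}). Higher ranks behave
differently. In 1993, Bryant and Drensky \cite{BD-dense} proved that the tame
automorphisms are dense in $\mathrm{Aut}(L)$ if $n\geq 4$ and $K$ has
characteristic zero. Two published proofs of the existence of wild
automorphisms in these ranks turned out to be incorrect \cite{Err}, and the
tameness of $\tau$ for $n\geq 4$ was posed as Problem 1 in \cite{AutoII}.

In 2026, Umirbaev \cite{Wild} settled this problem by proving that $\tau$ is
wild in $L$, and that $\sigma$ and $\tau$ are wild in $M$, for all $n\geq 3$
and all $K$. He reduces the question to the noninvertibility of a matrix over
a free associative algebra. This he derives from a trace condition, whose
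proof combines three results: Cohn's theorem on invertible matrices over free
algebras \cite{Cohn}, Suslin's theorem on elementary generation of special
linear groups over polynomial rings \cite{Suslin}, and Tulenbaev's theorem on
the defining relations of these groups \cite{Tulenbaev}.

We prove Umirbaev's theorems in the same generality without any of these
results. We keep his reduction, which is elementary and is reproduced in
full below. The new step is a direct proof of noninvertibility. We replace
two of the variables by $t$ times the backward and forward shifts, and the
remaining variables by zero. The commutator of the shifts is a single
diagonal matrix unit. As a result, the matrix in question differs from the
identity only in a finite block, and the determinant of this block is
$1+t^2+\cdots$, which is not a unit of $K[t]$. The general trace condition
\cite[Proposition 1]{Wild} is neither used nor reproved.

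The ingredients of this step are classical. Testing invertibility over a free
algebra by the trace of the lowest terms goes back to Bryant and Drensky
\cite{BD-obstr}. The two shifts give Jacobson's model of a one-sided inverse
\cite{Jacobson}. Traces and determinants attached to operators that commute
modulo operators of finite rank or of trace class appear in the work of Tate
\cite{Tate}, Helton and Howe \cite{HH}, and Brown \cite{Brown}. Brown's
determinant invariant on $K_2$ suggested the substitution made here. To our
knowledge, it has not been applied to this problem before.

Section 2 contains the determinant computation. In Section 3, we deduce that
certain $n$-tuples fail to generate the free associative algebra. The
associative and Lie cases of the theorem follow in Sections 4 and 5,
respectively.

\section{A Noninvertible Matrix}

Let $A=K\langle y_1,\ldots,y_n\rangle$ be the free unital associative
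algebra. Write $I_A$ for the ideal generated by all $y_i$ and $C$ for the
ideal generated by all $[y_i,y_j]$, and put
\[
H=CI_A+Ay_1A.
\]

\begin{proposition}\label{p1}
If $T$ is an $n\times n$ matrix with entries in $H$, then
\begin{equation}\label{f1}
S=\mathrm{diag}(1+[y_2,y_3],1,\ldots,1)+T
\end{equation}
has no left inverse over $A$.
\end{proposition}

Let $V$ be the free $K[t]$-module with basis $e_1,e_2,\ldots$, and define
$u,v\in\mathrm{End}_{K[t]}(V)$ by
\[
ue_k=e_{k+1},\qquad ve_{k+1}=e_k\quad (k\geq 1),\qquad ve_1=0.
\]
Then $p=vu-uv$ fixes $e_1$ and annihilates every other basis vector. Consider
the homomorphism of unital $K$-algebras
$\rho:A\to\mathrm{End}_{K[t]}(V)$ given by
\[
\rho(y_2)=tv,\qquad \rho(y_3)=tu,\qquad \rho(y_i)=0\quad (i\neq 2,3).
\]
It satisfies $\rho([y_2,y_3])=t^2p$. We call an operator \emph{finite} if its
matrix in the given basis has only finitely many nonzero entries.

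\begin{lemma}\label{l1}
For every $h\in H$ there is a finite operator $q$ such that $\rho(h)=t^3q$.
\end{lemma}

\begin{proof}
We have $\rho(Ay_1A)=0$. The space $CI_A$ is spanned by the elements
$a[y_i,y_j]b$, where $a$ and $b$ are words and $b$ is nonempty. The image of
such an element is either zero or of the form $\pm t^d a'pb'$, where
$d\geq 3$ and $a',b'$ are words in $u,v$. Multiplying a matrix by $u$ or $v$,
on either side, moves its rows or its columns by one place, possibly deleting
the first one. Since $p$ is finite, so is $a'pb'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Applying $\rho$ to each entry, we let $n\times n$ matrices over $A$ act on
$V^n$. Give $V^n$ the basis made up of the bases of its $n$ summands. By
Lemma \ref{l1},
\[
\rho(S)=1+t^2E+t^3Q,
\]
where $E=\mathrm{diag}(p,0,\ldots,0)$ is a single diagonal matrix unit and
$Q$ is finite. Choose finitely many basis vectors, beginning with the one
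fixed by $E$, so that all nonzero entries of $E$ and $Q$ lie in the
corresponding rows and columns. Listing these vectors first, we get
\[
\rho(S)=\begin{pmatrix}B&0\\0&1\end{pmatrix},\qquad
B\equiv\mathrm{diag}(1+t^2,1,\ldots,1)\pmod{t^3},
\]
where $B$ is a square matrix of finite size over $K[t]$. Hence
\[
\det B\equiv 1+t^2\pmod{t^3},
\]
and $\det B$ is not a unit of $K[t]$. If $PS$ were the identity matrix for
some matrix $P$ over $A$, then the upper left block of $\rho(P)$ would be a
left inverse of $B$ over $K[t]$, and $\det B$ would be a unit. Therefore no
such $P$ exists.
\end{proof}

\begin{remark}
The coefficient of $t^2$ in $\det B$ is the trace of $vu-uv$. It would be
zero if $u$ and $v$ were square matrices of finite size, which is why $V$ is
taken to have infinite rank.
\end{remark}

\section{Nongenerators of the Free Associative Algebra}

We now pass from tuples of elements of $A$ to matrices, following
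\cite[Section 3]{Wild}. Sorting words by their last letter shows that
$y_1,\ldots,y_n$ is a basis of $I_A$ as a left $A$-module.

\begin{corollary}\label{c1}
Let $g$ be either $[y_2,y_3]y_1$ or $[[y_2,y_3],y_1]$. If
$f_1,\ldots,f_n\in A$ satisfy
\begin{equation}\label{f2}
f_1\equiv y_1+g,\quad f_2\equiv y_2,\quad\ldots,\quad f_n\equiv y_n
\pmod{C^2},
\end{equation}
then they do not generate the algebra $A$.
\end{corollary}

\begin{proof}
All $f_i$ lie in $I_A$, so we may write $f_i=\sum_j s_{ij}y_j$ with
$s_{ij}\in A$. The inclusion $C\subseteq I_A^2$ gives
\[
C^2\subseteq CI_A^2\subseteq Hy_1+\cdots+Hy_n,
\]
and we also have
\[
[[y_2,y_3],y_1]-[y_2,y_3]y_1=(y_1y_3)y_2-(y_1y_2)y_3\in Hy_2+Hy_3.
\]
Thus, for both choices of $g$, the matrix $S=(s_{ij})$ has the form
\eqref{f1}.

Suppose that $f_1,\ldots,f_n$ generate $A$. Then each $y_k$ is a
noncommutative polynomial in the $f_i$. This polynomial has zero constant
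term, because $y_k$ and all $f_i$ lie in $I_A$. Hence
\[
y_k=\sum_i p_{ki}f_i=\sum_j\Big(\sum_i p_{ki}s_{ij}\Big)y_j
\]
for some $p_{ki}\in A$. Comparing the coefficients of $y_j$, we see that
$P=(p_{ki})$ is a left inverse of $S$, contrary to Proposition \ref{p1}.
\end{proof}

\section{Wildness in Free Metabelian Associative Algebras}

The identity $[x,y][z,w]=0$ says that the square of the commutator ideal is
zero. Thus $M=A/C^2$, with $x_i=y_i+C^2$.

\begin{theorem}[{\cite[Theorem 1]{Wild}}]\label{t1}
For every field $K$ and every $n\geq 3$, the automorphisms $\sigma$ and
$\tau$ of $M$ are wild.
\end{theorem}

\begin{proof}
Each elementary automorphism of $M$ is induced by an elementary automorphism
of $A$. Hence each tame automorphism of $M$ is induced by an automorphism
$(f_1,\ldots,f_n)$ of $A$, and the components $f_i$ generate $A$. For
$\sigma$ or $\tau$ these components would satisfy \eqref{f2}, which
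Corollary \ref{c1} rules out.
\end{proof}

\section{Wildness in Free Metabelian Lie Algebras}

The algebra $M$ satisfies $[[x,y],[z,w]]=0$. Consequently, there is a
homomorphism of Lie algebras $\iota:L\to M^{(-)}$ with $\iota(x_i)=x_i$,
where $M^{(-)}$ denotes $M$ under the commutator product.

\begin{theorem}[{\cite[Theorem 2]{Wild}}]\label{t2}
For every field $K$ and every $n\geq 3$, the automorphism $\tau$ of $L$ is
wild.
\end{theorem}

\begin{proof}
The formula defining an elementary automorphism $\phi$ of $L$ also defines an
elementary automorphism $\phi'$ of $M$, and $\iota\phi=\phi'\iota$. If
$\tau=\phi_1\cdots\phi_r$ with all $\phi_j$ elementary, then the tame
automorphism $\phi_1'\cdots\phi_r'$ of $M$ sends each $x_i$ to
$\iota(\tau(x_i))$. It is therefore the automorphism $\tau$ of $M$, in
contradiction with Theorem \ref{t1}.
\end{proof}

For completeness, we record the consequence drawn in \cite[Theorem 3]{Wild}.
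Put $\epsilon=(x_1+[x_2,x_3],x_2,\ldots,x_n)$. By \cite{AutoI,AutoII}, the
group $\mathrm{Aut}(L)$ is generated by $\epsilon$, $\tau$, and the linear
automorphisms if $n\geq 5$, or if $n=4$ and $\mathrm{char}(K)\neq 3$.

\begin{corollary}\label{c2}
Neither $\epsilon$ nor $\tau$ can be omitted from this generating set.
\end{corollary}

\begin{proof}
The linear automorphisms and $\epsilon$ are tame, so $\tau$ is needed by
Theorem \ref{t2}. The linear automorphisms and $\tau$ preserve the span of
the images of $x_1,\ldots,x_n$ in $L/[[L,L],L]$, while $\epsilon$ does not.
Hence $\epsilon$ is needed as well.
\end{proof}

\end{document}
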